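\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fb}{\overline{f}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}
\title{Cohomology of wide open curves by duality}
\author{Claude}
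\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Tsushima expressed the first $\ell$-adic cohomology of a wide open curve in terms of a semi-stable reduction and its graph, compatibly with finite flat pushforward and pullback. We give a short proof of their theorem. The cohomology of the reduction and that of the graph are orthogonal under Poincar\'e duality, and the genus formula forces each to be the annihilator of the other. The proof needs neither higher nearby cycles nor Kummer theory on annuli.
\end{abstract}

\section*{Introduction}
Let $W$ be a wide open rigid curve with a semi-stable covering in the sense of Coleman--McMurdy (cf.\ \cite{CM}). The covering determines a formal model of $W$, with geometric closed fiber $Y$. Let $\Gamma$ be the dual graph of $Y$, and let $\tG$ be the graph obtained from it by joining the ends of $W$ at a new vertex. Imai--Tsushima showed that the geometric $H^1$ of $W$ is an extension of $H_1(\tG)(-1)$ by $H^1(Y)$, and that $H^1(Y)$ is an extension of the $H^1$ of the normalization of $Y$ by $H^1(\Gamma)$. Their main theorem \cite[Theorem 5.3]{IT} says that a finite flat morphism respecting the coverings acts on both extensions, by pushforward and by pullback, through explicit maps of graphs. The aim of this paper is to simplify the proof of this theorem, including the construction of the extensions.

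The proof in \cite{IT} computes the formal nearby cycles by Berkovich's comparison theorem and the theory of quadratic singularities. It then identifies a differential in their spectral sequence, and follows a generator at each node through a Kummer sequence. The three graded pieces can also be reached by other local computations. Ducros uses Kummer theory to attach harmonic cochains to torsors (cf.\ \cite{Du}), and Colmez--Dospinescu--Nizio\l\ assemble the cohomology from that of elementary pieces of the curve (cf.\ \cite{CDN}).

Our argument does not determine the $H^1$ of any annulus or affinoid. The curve $W$ maps to $Y$ by specialization, and to an open subset of $\tG$ by retraction. For reasons of connectedness, these maps embed $H^1(Y)$ in the cohomology of $W$ and $H^1(\tG)$ in its cohomology with compact support. The two images are orthogonal, because the annulus over an edge specializes to a single point. Their ranks add up to $2g+r-1$, where $g$ is the genus and $r$ is the number of ends. By excision, the whole group is no larger than that, and the first extension follows. Functoriality on the graph reduces to the fact that an increasing homeomorphism of intervals preserves the orientation class. The proof works with coefficients in $\mathbb{Z}/N\mathbb{Z}$ for any $N$ prime to the residue characteristic.

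Several of these ideas have earlier sources. For proper curves, the orthogonality is a form of Grothendieck's orthogonality theorem \cite[Expos\'e IX]{SGA7} (cf.\ \cite{LS} for de Rham cohomology). The embedding of topological cohomology in \'etale cohomology is due to Berkovich (cf.\ \cite{BeTate}). The count $2g+r-1$ by excision appears in \cite[2.1]{We}, where the reduction is then studied by nearby cycles. Our extension of a morphism to formal models adapts the criterion by vertex sets for proper curves (cf.\ \cite[Section 5]{ABBR}), and uses a theorem of de Jong as in \cite{IT}. The general results that we rely on, including the Coleman--McMurdy construction of a model of a proper curve, are stated in Section 1. No result of \cite{IT} is used in the proofs.

\subsection*{Notation}
We fix a complete discretely valued field $K$ with a uniformizer $\pi$, whose residue field $k$ is algebraic over $\mathbb{F}_p$. Let $\bC$ be a completed algebraic closure of $K$, and let $\breve K\subset\bC$ be the completed maximal unramified extension. Rigid spaces are regarded as Berkovich spaces. We put $\Lambda=\mathbb{Z}/N\mathbb{Z}$ with $N$ prime to $p$, and $M^*=\Hom(M,\Lambda)$. Coefficients that are not displayed are $\Lambda$. For a prime $\ell\neq p$, cohomology with coefficients in $\mathbb{Z}_\ell$ is the limit over the powers $N$ of $\ell$, and inverting $\ell$ gives coefficients in $\mathbb{Q}_\ell$.

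\section{Semi-stable covering and reduction}
This section collects the definitions and the general results used later.

A smooth geometrically connected rigid curve $W$ over $K$ is \emph{wide open} if it has affinoid subdomains $X\Subset X'$ such that $W\setminus X$ is a finite disjoint union of open annuli, each meeting $X'$ in a semi-open annulus. Such a pair $(W,X)$ is \emph{basic} if the supremum norm of $X$ takes its values in $|K|$, the reduction of $X$ is irreducible with at most nodes, and the annuli have the form $|c|<|S|<1$ with $c\in K^\times$.

\begin{defn}
A semi-stable covering of a wide open or smooth proper curve is a finite family of basic pairs $(U_i,U_i^{\mathrm u})$ such that the $U_i$ form an admissible covering, no three of them meet, and $U_i\cap U_{i'}$ is a union of connected components of $U_i\setminus U_i^{\mathrm u}$ for $i\neq i'$.
\end{defn}

\begin{thm}[{\cite[Theorems 2.18 and 2.36]{CM}}]\label{CM}
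\leavevmode
\begin{enumerate}
\item[(i)] Gluing a disk to the annulus at each end of a wide open curve $W$ gives a smooth proper curve $C$ over $K$, in which the complement of $W$ consists of $r\geq1$ disjoint closed disks.
\item[(ii)] A semi-stable covering $\{(U_i,U_i^{\mathrm u})\}$ of a smooth proper curve comes from a semi-stable model over $\cO_K$. That is, the special fiber has irreducible components $Z_i$ such that $U_i$ is the inverse image of $Z_i$, and $U_i^{\mathrm u}$ is the inverse image of the affine curve $Z_i\setminus\bigcup_{i'\neq i}Z_{i'}$.
\end{enumerate}
\end{thm}

Let $\cC$ be a semi-stable model of a smooth proper curve $C$, with specialization map $\spe\colon C_\bC\to\cC_{\kb}$. Let $\Gamma'$ be the dual graph of $\cC_{\kb}$, and let $Y_v$ be the component attached to a vertex $v$. For a closed point $y$ of $\cC_{\kb}$, the completed local ring $\widehat\cO_y$ of $\cC_{\cO_{\breve K}}$ is
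\[
\cO_{\breve K}[[S]]\qquad\text{or}\qquad \cO_{\breve K}[[S,T]]/(ST-c)\quad(0<|c|<1),
\]
according as $y$ is a smooth point or a node. The formal fiber $\tube{y}=\spe^{-1}(y)$ is then the disk $|S|<1$ or the annulus $|c|<|S|<1$ over $\bC$. The next statement is due to Bosch--L\"utkebohmert and Berkovich.

\begin{thm}[{cf.\ \cite[Lemmas 3.2, 3.4, 3.8 and Section 4]{BPR}}]\label{skel}
\leavevmode
\begin{enumerate}
\item[(i)] Exactly one point $x_v$ specializes to the generic point of $Y_v$. The formal fibers $\tube{y}$ are the connected components of the complement of all the $x_v$. The closure of $\tube{y}$ contains $x_v$ if and only if $y\in Y_v$.
\item[(ii)] There is a continuous surjection $\tau\colon C_\bC\to\Gamma'$ with connected fibers. The fiber over $v$ consists of $x_v$ and the disks $\tube{y}$ with $y\in Y_v$. Over the open edge attached to a node $y$, the map $\tau$ is $|S|\colon\tube{y}\to(|c|,1)$, where the endpoint $1$ corresponds to the branch $T=0$.
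\end{enumerate}
\end{thm}

\begin{lem}[{cf.\ \cite[Propositions 2.2 and 2.5]{BPR}}]\label{unit}
A unit on an open disk has constant absolute value. A unit on an open annulus with coordinate $S$ has absolute value $|a||S|^m$ for some $a\in\bC^\times$ and $m\in\mathbb{Z}$. If $m\neq0$, it defines a finite morphism of degree $|m|$ onto an open annulus.
\end{lem}

\begin{thm}[{\cite[Theorem 7.4.1]{dJ}}]\label{dJ}
Let $\Spf R$ be normal, flat and formally of finite type over a complete discrete valuation ring. Then $R$ is the ring of analytic functions of absolute value at most $1$ on the generic fiber.
\end{thm}

Since every closed point of $\Spf R$ is a specialization, the largest ideal of definition of $R$ consists of the functions of absolute value less than $1$ at every point.

Finally, we recall the basic properties of the \'etale cohomology of analytic curves.

\begin{thm}[{\cite[5.2.6, 5.4.1, 6.2.1 and 7.3.1]{BeEt}}]\label{dual}
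Let $U$ be an open subspace of a smooth proper connected curve $Z$ over $\bC$, and let $U'$ be another space of this kind.
\begin{enumerate}
\item[(i)] The sequence $H^0(Z)\to H^0(Z\setminus U)\to H^1_{\mathrm c}(U)\to H^1(Z)$ is exact. Here $H^1(Z)\cong\Lambda^{2g(Z)}$ by GAGA.
\item[(ii)] A finite flat morphism $u\colon U'\to U$ has a trace $\Tr_u\colon u_*\Lambda\to\Lambda$. Traces commute with base change, are additive for disjoint unions, and send $1$ to the degree. They define $u_*$ on $H^1$ and $H^1_{\mathrm c}$, with $u_*u^*=\deg u$.
\item[(iii)] The Poincar\'e pairing $\langle\ ,\ \rangle$ gives $H^1(U)\cong H^1_{\mathrm c}(U)^*(-1)$. For finite flat $u$, we have the projection formulas
\[
\langle u^*\xi,\eta'\rangle=\langle\xi,u_*\eta'\rangle,\qquad
\langle u_*\xi',\eta\rangle=\langle\xi',u^*\eta\rangle .
\]
The first one also holds for an open immersion $u$, where $u_*$ is extension by zero.
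\end{enumerate}
\end{thm}

\section{Harmonic morphism of graphs}
Our graphs are finite and may have loops. An edge $e$ is directed, with source $s(e)$, target $t(e)$ and opposite edge $\overline e\neq e$. For a graph $\Gamma$, let $V(\Gamma)$ be the free $\Lambda$-module on the vertices, and let $E(\Gamma)$ be the free $\Lambda$-module on the edges modulo the relations $\overline e=-e$. The maps
\[
d(e)=t(e)-s(e),\qquad \delta(v)=\sum_{t(e)=v}e
\]
are transposes of each other. Hence $H_1(\Gamma)=\Ker d$ is dual to $H^1(\Gamma)=\Coker\delta$.

\begin{defn}[{cf.\ \cite[Section 2]{ABBR}}]
A harmonic morphism $\phi\colon\Gamma_1\to\Gamma_2$ sends vertices to vertices, and either sends an edge to an edge or contracts it to a vertex, compatibly with sources, targets and opposites. It comes with positive integers $n_v$ and $n_e=n_{\overline e}$ for the vertices and edges of $\Gamma_1$ such that
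\begin{equation}\label{harm}
\sum_{\phi(e)=e',\ t(e)=v}n_e=n_v\qquad\text{whenever } t(e')=\phi(v).
\end{equation}
\end{defn}

For a contracted edge $e$, we read $\phi(e)$ as $0$ in $E(\Gamma_2)$. We put
\begin{equation}\label{hom}
\phi_*(e)=\phi(e),\qquad \phi^*(e')=\sum_{\phi(e)=e'}n_e\,e .
\end{equation}
By \eqref{harm}, the map $d$ intertwines these with $v\mapsto\phi(v)$ and $v'\mapsto\sum_{\phi(v)=v'}n_vv$. So they restrict to maps on $H_1$. Their transposes are the maps on $H^1$ given by
\begin{equation}\label{coh}
\phi^*(e')=\sum_{\phi(e)=e'}e,\qquad \phi_*(e)=n_e\,\phi(e).
\end{equation}

\begin{rem}
The finite flat morphisms of \cite[Definition 2.1]{IT} are harmonic and contract no edge. For them, \eqref{hom} and \eqref{coh} are the maps defined in \cite{IT}. Indeed, the pullback of a cycle is defined there as a sum of cycles that together pass $n_e$ times through each edge $e$ above it.
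\end{rem}

\section{Formal model and morphism}
Let $W$ be a wide open curve with a semi-stable covering $\{(U_i,U_i^{\mathrm u})\}_{i\in I}$. The annuli at its ends are the components of the $U_i\setminus U_i^{\mathrm u}$ that lie in no other member of the covering. We glue disks to them as in Theorem \ref{CM} (i). Each glued open disk forms a basic pair with the closed disk by which it exceeds $W$. Adding these $r$ pairs gives a semi-stable covering of $C$, and hence a semi-stable model $\cC$.

We define $\sW$ as the completion of $\cC$ along $\bigcup_{i\in I}Z_i$. It is a semi-stable, hence normal, formal model of $W$. We write $Y=\sW_{\kb}$ for its reduced geometric closed fiber.

\begin{rem}
We have taken the description in \cite[Proposition 3.7]{IT} as the definition of the model. By Theorem \ref{dJ}, it is glued from rings of functions bounded by $1$, which is the other description in \cite{IT}.
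\end{rem}

The curve $\cC_{\kb}$ is the union of $Y$ and $r$ disjoint projective lines. Each line meets $Y$ in one point, which we call a \emph{marked point}. Thus $\Gamma'$ is the dual graph $\Gamma$ of $Y$ with $r$ further vertices, which we call \emph{leaves}, each attached by one edge. We obtain $\tG$ from $\Gamma'$ by joining every leaf to one new vertex $\infty$. An edge $e$ of $\Gamma'$ amounts to a node $y_e$ of $\cC_{\kb}$ and a branch $b(e)$ at it, where we choose the convention that $b(e)$ lies on $Y_{t(e)}$. We put $A_e=\tube{y_e}$, and write $\tY_v$ for the normalization of $Y_v$.

For two such curves $W_1$ and $W_2$, we distinguish the objects above by subscripts.

\begin{defn}
A finite flat morphism $f\colon W_1\to W_2$ is compatible with the coverings if each $i\in I_1$ admits $i'\in I_2$ with $f(U_{1,i}^{\mathrm u})=U_{2,i'}^{\mathrm u}$ and $f(U_{1,i}\setminus U_{1,i}^{\mathrm u})=U_{2,i'}\setminus U_{2,i'}^{\mathrm u}$.
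\end{defn}

We fix such a morphism $f$, of degree $n$, and use the same letter for its base change to $\bC$.

\begin{prop}\label{ext}
The morphism $f$ extends to $\hat f\colon\sW_1\to\sW_2$, and $\fb=\hat f_{\kb}\colon Y_1\to Y_2$ is finite. For each closed point $y$ of $Y_1$, the map $\tube{y}\to\tube{\fb(y)}$ is finite, flat and surjective. Its degree $n_y$ satisfies $\sum_{\fb(y)=z}n_y=n$ for every closed point $z$ of $Y_2$.
\end{prop}
\begin{proof}
For $j=1,2$, let $X_j$ be the affinoid $\coprod_iU_{j,i}^{\mathrm u}$, and let $P_j$ be the set of the $x_v$ for $v$ in $\Gamma_j$. The reduction of $X_{j,\bC}$ is a dense open subscheme of $Y_j$. By compatibility, $f^{-1}(X_2)=X_1$. The reduction of the finite morphism $X_{1,\bC}\to X_{2,\bC}$ is finite by \cite[6.3.5, Theorem 1]{BGR}. It therefore sends generic points to generic points and closed points to closed points. This gives $f^{-1}(P_2)=P_1$.

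By Theorem \ref{skel} (i), the morphism $f$ now sends each formal fiber into a formal fiber. So there is a map of sets $\fb\colon Y_1\to Y_2$ with $\spe\circ f=\fb\circ\spe$. The connected components of $f^{-1}(\tube{z})$ are the $\tube{y}$ with $\fb(y)=z$. This proves the assertions on formal fibers, and shows that $\fb$ has finite fibers. If $f(x_v)=x_{v'}$, the criterion on closures in Theorem \ref{skel} (i) gives $\fb(Y_v)\subset Y_{v'}$. A map of irreducible curves that preserves the generic point and has finite fibers is Zariski continuous. Hence $\fb$ is continuous. Being Galois equivariant, it descends to a continuous map from the underlying space of $\sW_1$ to that of $\sW_2$.

Suppose that this map sends an affine open $\Spf R_1$ into an affine open $\Spf R_2$. Then $f$ sends the generic fiber of the first into that of the second. By Theorem \ref{dJ} and the sentence after it, $f^*$ is a continuous homomorphism $R_2\to R_1$. These homomorphisms glue to $\hat f$. As $\spe$ is surjective, the map underlying $\hat f_{\kb}$ is $\fb$. So $\hat f_{\kb}$ is proper with finite fibers, and hence finite.
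\end{proof}

Taking $f$ to be the identity shows that $\sW$ does not depend on the choice of $C$.

\begin{lem}\label{local}
Let $y$ be a closed point of $Y_1$, and put $z=\fb(y)$.
\begin{enumerate}
\item[(i)] If $z$ is a node of $\cC_{2,\kb}$, then $y$ is a node of $\cC_{1,\kb}$. After interchanging $S_1$ and $T_1$ if necessary, we have
\[
f^*S_2\in S_1^{n_y}\,\widehat\cO_y^\times,\qquad f^*T_2\in T_1^{n_y}\,\widehat\cO_y^\times .
\]
\item[(ii)] If $y$ is a smooth point of $\cC_{1,\kb}$, then $n_y$ is the ramification index of $\fb$ at $y$.
\item[(iii)] The point $y$ is marked if and only if $z$ is marked.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The absolute value of the unit $f^*S_2$ maps $\tube{y}$ onto $(|c_2|,1)$. By Lemma \ref{unit}, the space $\tube{y}$ is an annulus, and $|f^*S_2|=|a||S_1|^m$ with $|m|=n_y$. We may assume $m>0$. Comparing the endpoints of the intervals gives $|a|=1$ and $|c_2|=|c_1|^m$. So $f^*S_2/S_1^m$ and $f^*T_2/T_1^m$ have absolute value $1$ everywhere. They are units of $\widehat\cO_y$ by Theorem \ref{dJ}.

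(ii) The point $z$ is smooth by (i). Both numbers equal the Weierstrass degree of $f^*S_2\in\cO_{\breve K}[[S_1]]$.

(iii) By Theorem \ref{skel} (i), a point is unmarked exactly when its formal fiber is relatively compact in $W_{j,\bC}$. The map $f$ is proper and sends $\tube{y}$ onto $\tube{z}$, so one of these is relatively compact if and only if the other is.
\end{proof}

The largest ideal of definition of $\sW_j$ is $(\pi)$ at an unmarked point, and $(\pi,T_j)$ at a marked point where $Y_j$ is the branch $T_j=0$. So the lemma shows that $\hat f$ is adic. Since $\fb$ is finite, $\hat f$ is finite too.

We now define $\widetilde\phi_f\colon\tG_1\to\tG_2$. A vertex $v$ of $\Gamma_1$ goes to the vertex $v'$ with $\fb(Y_v)=Y_{v'}$, and $n_v$ is the degree of $\tY_v\to\tY_{v'}$. For an edge $e$ of $\Gamma_1'$, we put $n_e=n_{y_e}$. If $\fb(y_e)$ is a node, Lemma \ref{local} (i) matches the two branches at $y_e$ with the two branches at $\fb(y_e)$, each with ramification index $n_e$. We then send $e$ to the edge given by the image of $b(e)$. Otherwise we contract $e$.

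By Lemma \ref{local} (iii), the edge at a leaf goes to the edge at a leaf, and this defines the map on leaves. A leaf and the edge from it to $\infty$ receive the weight of its edge in $\Gamma_1'$. Finally, $\infty$ goes to $\infty$, with weight $n$.

At a vertex of $\Gamma_1$, the equality \eqref{harm} says that the ramification indices of $\tY_v\to\tY_{v'}$ over $b(e')$ add up to the degree. At a leaf it is trivial, and at $\infty$ it is the last assertion of Proposition \ref{ext}. Thus $\widetilde\phi_f$ is harmonic, and it restricts to a harmonic morphism $\phi_f\colon\Gamma_1\to\Gamma_2$.

\begin{rem}
If no edge is contracted, these are the finite flat morphisms of degree $n$ used in \cite{IT}. We allow contractions because a node of the reduction of $U_{1,i}^{\mathrm u}$ may go to a smooth point. For $p\neq2$, this happens for the double cover $w^2=x^3+x^2+\pi$ of the disk $|x|<|\pi|^{-2}$, with both affinoids defined by $|x|\leq1$.
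\end{rem}

\section{Cohomology and duality}
Let $\nu\colon\tY=\coprod_v\tY_v\to Y$ be the normalization, and define $Q$ by the exact sequence
\begin{equation}\label{norm}
0\longrightarrow\Lambda\longrightarrow\nu_*\Lambda\longrightarrow Q\longrightarrow0 .
\end{equation}
The sheaf $Q$ is supported on the singular points of $Y$. Its stalk there consists of the functions on the two branches, modulo constants. We identify $H^0(Y,Q)$ with $E(\Gamma)$ by sending the characteristic function of $b(e)$ to $e$. The map from $H^0(\tY)=V(\Gamma)$ to $E(\Gamma)$ is then $\delta$. So \eqref{norm} gives the familiar exact sequence
\begin{equation}\label{second}
0\longrightarrow H^1(\Gamma)\longrightarrow H^1(Y)\longrightarrow\bigoplus_{v\in\Gamma}H^1(\tY_v)\longrightarrow0 .
\end{equation}

An \'etale scheme $U$ over $Y$ lifts uniquely to an \'etale formal scheme $\mathscr U$ over $\sW_{\cO_{\breve K}}$. Taking its generic fiber over $\bC$ defines a morphism $\spe$ from the quasi-\'etale site of $W_\bC$ to the \'etale site of $Y$, functorially in the formal scheme (cf.\ \cite[Section 2]{BeVanII}). \'Etale sheaves on $W_\bC$ have the same cohomology on the quasi-\'etale site by \cite[Theorem 3.3]{BeVanI}. Hence, as for any morphism of sites, there is a natural injection
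\begin{equation}\label{edge}
H^1(Y,\spe_*F)\hookrightarrow H^1(W_\bC,F)
\end{equation}
for every abelian \'etale sheaf $F$.

\begin{lem}\label{sp}
We have $\spe_*\Lambda=\Lambda$. The map $\spe^*\colon H^1(Y)\to H^1(W_\bC)$ is injective, and the classes in its image vanish on every formal fiber.
\end{lem}
\begin{proof}
Let $U$ be connected, affine and \'etale over $Y$. For each finite extension $L$ of $\breve K$, the formal scheme $\mathscr U_{\cO_L}$ is connected, and it is normal because it is semi-stable. An idempotent analytic function is bounded by $1$, so Theorem \ref{dJ} shows that the generic fiber of $\mathscr U_{\cO_L}$ is connected. Thus the generic fiber of $\mathscr U$ is geometrically connected. This proves $\spe_*\Lambda=\Lambda$, and the injectivity is \eqref{edge}. By functoriality for $\Spf\widehat\cO_y\to\sW_{\cO_{\breve K}}$, the map $H^1(Y)\to H^1(\tube{y})$ factors through $H^1(y)=0$.
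\end{proof}

Let $e$ be an edge of $\Gamma'$. Its interior is an oriented open interval, and so has an orientation class in topological $H^1_{\mathrm c}$. Let $[e]\in H^1_{\mathrm c}(A_e)$ be the pullback of this class by the proper map $\tau$. We also write $[e]$ for its extension by zero to $W_\bC$.

\begin{lem}\label{tau}
The edges of $\Gamma'$ generate $H^1(\tG)$, and $e\mapsto[e]$ defines an injection $H^1(\tG)\to H^1_{\mathrm c}(W_\bC)$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the topological space $\Gamma'$ with its $r$ leaves removed. Then
\[
H^1_{\mathrm c}(\Sigma)=E(\Gamma')/\delta V(\Gamma)=H^1(\tG),
\]
where $\delta$ is taken in $\Gamma'$. The first equality is the cellular computation of the cohomology of $\Gamma'$ relative to the leaves. For the second, the relation $\delta(v)=0$ at a leaf $v$ eliminates the edge from $v$ to $\infty$. The relation at $\infty$ is redundant, because the sum of all the $\delta(v)$ is zero.

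We have $W_\bC=\tau^{-1}(\Sigma)$, and $\tau\colon W_\bC\to\Sigma$ is a proper surjection with connected fibers. Regard it as a morphism from the \'etale site of $W_\bC$ to $\Sigma$. Connectedness gives $\tau_*\Lambda=\Lambda$. Properness shows that $F$ and $\tau_*F$ have the same sections with compact support, for every $F$. So $\tau^*\colon H^1_{\mathrm c}(\Sigma)\to H^1_{\mathrm c}(W_\bC)$ is the edge map in degree one for a composite of functors, which is injective.
\end{proof}

By Poincar\'e duality, the transpose of this injection is a map
\[
\rho\colon H^1(W_\bC)\longrightarrow H_1(\tG)(-1).
\]
Explicitly, $\rho(\xi)$ is the unique cycle whose coefficient on each edge $e$ of $\Gamma'$ is
\begin{equation}\label{res}
\langle\xi,[e]\rangle=\langle\xi|_{A_e},[e]\rangle .
\end{equation}

\begin{prop}\label{first}
The sequence
\[
0\longrightarrow H^1(Y)\xrightarrow{\ \spe^*\ }H^1(W_\bC)\xrightarrow{\ \rho\ }H_1(\tG)(-1)\longrightarrow0
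\]
is exact.
\end{prop}
\begin{proof}
By Lemma \ref{sp} and \eqref{res}, the map $\spe^*$ is injective and $\rho\circ\spe^*=0$. By Lemma \ref{tau}, the map $\rho$ is surjective, since $\Lambda$ is self-injective. It remains to compare orders.

Let $\beta$ be the first Betti number of $\Gamma$, and let $g_0$ be the sum of the genera of the $\tY_v$. The genus $g$ of $C$ is the arithmetic genus of $\cC_{\kb}$, which is $\beta+g_0$. The first Betti number of $\tG$ is $\beta+r-1$. With \eqref{second}, we get
\[
\#H^1(Y)\cdot\#H_1(\tG)=N^{\beta+2g_0}\cdot N^{\beta+r-1}=N^{2g+r-1}.
\]
The complement of $W_\bC$ in $C_\bC$ has $r$ connected components. So Theorem \ref{dual} (i) and (iii) give
\[
\#H^1(W_\bC)=\#H^1_{\mathrm c}(W_\bC)\leq N^{r-1}\cdot N^{2g}.
\]
Hence $\#\Ker\rho\leq\#H^1(Y)$, and $\Ker\rho$ is the image of $\spe^*$.
\end{proof}

\begin{rem}
Proposition \ref{first} and \eqref{second} give the sequences of \cite[Proposition 4.3]{IT}. The first arrow there is the edge map \eqref{edge}. The second restricts a class to $A_e\subset\mathbb{G}_m$ and pairs it with the generator of $H^1_{\mathrm c}(\mathbb{G}_m)$ defined by the two points $0$ and $\infty$. Up to a universal sign convention, this generator is the extension by zero of $[e]$.
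\end{rem}

\section{Functoriality}
We return to $f\colon W_1\to W_2$. The induced morphism $\widetilde f\colon\tY_1\to\tY_2$ of smooth proper curves is finite and flat. Its usual trace sums a function over each fiber, weighted by the ramification indices. Applying $\nu_{2*}$ to it gives
\[
\tr\colon\fb_*\nu_{1*}\Lambda=\nu_{2*}\widetilde f_*\Lambda\longrightarrow\nu_{2*}\Lambda .
\]
On the other hand, Proposition \ref{ext} gives $\spe\circ f=\fb\circ\spe$ as morphisms of sites. So $\spe_*f_*\Lambda=\fb_*\Lambda$ by Lemma \ref{sp}.

\begin{lem}\label{trace}
The map $\tr$ sends $\fb_*\Lambda$ into $\Lambda$, and its restriction $\fb_*\Lambda\to\Lambda$ is $\spe_*(\Tr_f)$.
\end{lem}
\begin{proof}
We must compare two maps $\fb_*\Lambda\to\nu_{2*}\Lambda$. A section of $\nu_{2*}\Lambda$ is determined on a dense open subset. So it suffices to compare stalks at the closed points $z$ whose preimages are all smooth points of $\cC_{1,\kb}$. By Theorem \ref{dual} (ii) over $\tube{z}$, the stalk of $\spe_*(\Tr_f)$ is
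\[
(a_y)_{\fb(y)=z}\longmapsto\sum_yn_ya_y .
\]
By Lemma \ref{local} (ii), this is also the stalk of $\tr$.
\end{proof}

The pushforward $\fb_*\colon H^1(Y_1)=H^1(Y_2,\fb_*\Lambda)\to H^1(Y_2)$ is the map induced by this restriction of $\tr$.

In the rest of this section, we abbreviate $\widetilde\phi_f(e)$ to $\phi(e)$, and put $[\phi(e)]=0$ if $e$ is contracted.

\begin{lem}\label{edges}
For edges $e$ of $\Gamma_1'$ and $e'$ of $\Gamma_2'$, we have
\[
f_*[e]=n_e[\phi(e)]\ \text{ in }H^1_{\mathrm c}(W_{2,\bC}),\qquad
f^*[e']=\sum_{\phi(e)=e'}[e]\ \text{ in }H^1_{\mathrm c}(W_{1,\bC}).
\]
\end{lem}
\begin{proof}
By Lemma \ref{local} (i), the space $f^{-1}(A_{e'})$ is the disjoint union of the $A_e$ with $\phi(e)=e'$. The restriction $u\colon A_e\to A_{e'}$ of $f$ satisfies $|u^*S_2|=|S_1|^{n_e}$. So $u$ covers an orientation-preserving homeomorphism of open edges, and $u^*[e']=[e]$. It follows that $u_*[e]=u_*u^*[e']=n_e[e']$. Extension by zero gives both formulas, except when $e$ is contracted. In that case, $f_*[e]$ comes from $H^1_{\mathrm c}$ of the open disk $\tube{\fb(y_e)}$. This group is zero by Theorem \ref{dual} (i) with $Z=\mathbb{P}^1$.
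\end{proof}

\begin{thm}\label{main}
Let $f\colon W_1\to W_2$ be a finite flat morphism of wide open curves, compatible with given semi-stable coverings. Take coefficients in $\Lambda$, $\mathbb{Z}_\ell$ or $\mathbb{Q}_\ell$. The two diagrams below have exact rows, and each commutes both with the downward arrows and with the upward arrows:
\[
\xymatrix{
0\ar[r]&H^1(\sW_{1,\kb})\ar[r]\ar@<-.6ex>[d]_{\fb_*}&
H^1(W_{1,\bC})\ar[r]\ar@<-.6ex>[d]_{f_*}&
H_1(\tG_1)(-1)\ar[r]\ar@<-.6ex>[d]_{\widetilde\phi_{f*}}&0\\
0\ar[r]&H^1(\sW_{2,\kb})\ar[r]\ar@<-.6ex>[u]_{\fb^*}&
H^1(W_{2,\bC})\ar[r]\ar@<-.6ex>[u]_{f^*}&
H_1(\tG_2)(-1)\ar[r]\ar@<-.6ex>[u]_{\widetilde\phi_f^*}&0,
}
\]
\[
\xymatrix{
0\ar[r]&H^1(\Gamma_1)\ar[r]\ar@<-.6ex>[d]_{\phi_{f*}}&
H^1(\sW_{1,\kb})\ar[r]\ar@<-.6ex>[d]_{\fb_*}&
\bigoplus_{v\in\Gamma_1}H^1(\tY_v)\ar[r]\ar@<-.6ex>[d]_{\widetilde f_*}&0\\
0\ar[r]&H^1(\Gamma_2)\ar[r]\ar@<-.6ex>[u]_{\phi_f^*}&
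H^1(\sW_{2,\kb})\ar[r]\ar@<-.6ex>[u]_{\fb^*}&
\bigoplus_{v\in\Gamma_2}H^1(\tY_v)\ar[r]\ar@<-.6ex>[u]_{\widetilde f^*}&0.
}
\]
\end{thm}
\begin{proof}
We first take coefficients in $\Lambda$. The rows are exact by Proposition \ref{first} and \eqref{second}.

Consider the first diagram. Its left square commutes for pullback because $\spe\circ f=\fb\circ\spe$. For pushforward, we apply the naturality of \eqref{edge} to $\Tr_f\colon f_*\Lambda\to\Lambda$. By Lemma \ref{trace}, this gives the right half of the commutative diagram
\[
\xymatrix{
H^1(Y_1)\ar@{=}[r]\ar[d]_{\spe^*}&H^1(Y_2,\fb_*\Lambda)\ar[r]^-{\tr}\ar[d]&H^1(Y_2)\ar[d]^{\spe^*}\\
H^1(W_{1,\bC})\ar@{=}[r]&H^1(W_{2,\bC},f_*\Lambda)\ar[r]^-{\Tr_f}&H^1(W_{2,\bC}).
}
\]
The left half again expresses $\spe\circ f=\fb\circ\spe$, and the rows are $\fb_*$ and $f_*$.

For the right square, let $\xi_j\in H^1(W_{j,\bC})$. The projection formulas and Lemma \ref{edges} give
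\[
\langle f_*\xi_1,[e']\rangle=\sum_{\phi(e)=e'}\langle\xi_1,[e]\rangle,\qquad
\langle f^*\xi_2,[e]\rangle=n_e\langle\xi_2,[\phi(e)]\rangle .
\]
A cycle in $\tG_j$ is determined by its coefficients on $\Gamma_j'$. So, by \eqref{res} and \eqref{hom}, these equalities say that $\rho(f_*\xi_1)=\widetilde\phi_{f*}\rho(\xi_1)$ and $\rho(f^*\xi_2)=\widetilde\phi_f^*\rho(\xi_2)$.

Consider the second diagram. Apply the exact functor $\fb_*$ to the sequence \eqref{norm} for $Y_1$. The result receives the sequence \eqref{norm} for $Y_2$ by pullback of functions. It also maps to that sequence by $\tr$, by Lemma \ref{trace}. Taking cohomology gives the diagram, once we identify the induced maps between the groups $H^0(Y_j,Q_j)=E(\Gamma_j)$. The characteristic function of $b(e')$ pulls back to the sum of those of the $b(e)$ with $\phi(e)=e'$. The trace of the characteristic function of $b(e)$ is $n_e$ times that of $b(\phi(e))$ if $e$ is not contracted. If $e$ is contracted, its class is zero, because $Q_2$ vanishes at $\fb(y_e)$. These are the maps \eqref{coh}.

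All the groups are finite, and all the maps commute with reduction of coefficients. Taking the limit over the powers $N$ of $\ell$ therefore preserves exactness and gives the theorem for $\mathbb{Z}_\ell$. Inverting $\ell$ gives it for $\mathbb{Q}_\ell$.
\end{proof}

\end{document}
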